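# Short Proofs of Non-Shannon Information Inequalities in Four Random Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dougherty, Freiling, and Zeger proved two lists of four-variable non-Shannon information inequalities, one with sixteen entries and one with eighteen, using separate computer-generated identities for each entry. We prove both lists by hand, with no loss in any coefficient. The main observation is that a violation of Ingleton's inequality is bounded by an expression that is symmetric in three of the four variables. This leads to a single lemma that accounts for half of the first list. The other entries come from conditioning on a copy and from a few short estimates. Several entries of the second list are strengthened, and the 19/21 bound for the Vámos network follows in a few lines.

## I. Introduction

All random variables are discrete and have finite entropy. We write $AB$ for the pair $(A,B)$ and $H(A)$ for the entropy of $A$, and we set
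$$H(A|B)=H(AB)-H(B),\qquad I(A;B|C)=H(AC)+H(BC)-H(C)-H(ABC).$$
A constant $C$ is omitted from the notation. Shannon's inequality [1] states that $I(A;B|C)\ge0$.

**Definition 1.** An *information inequality* is a linear inequality between joint entropies that holds for every joint distribution. It is *non-Shannon* if it is not a nonnegative combination of instances of Shannon's inequality.

Fix random variables $A,B,C,D$ and abbreviate
$$\begin{aligned}
x&=I(A;B|C),& y&=I(A;C|B),& z&=I(B;C|A),& p&=I(C;D),\\
x'&=I(A;B|D),& y'&=I(A;D|B),& z'&=I(B;D|A),& u&=I(C;D|A).
\end{aligned}$$
Also put
$$m=I(A;B)-x=I(A;C)-y=I(B;C)-z,\qquad \delta=m-x'-p. \tag{1}$$
The quantity $m$ is symmetric in $A,B,C$. The quantity $\delta=I(A;B)-x-x'-p$ is the amount by which Ingleton's inequality fails. It is unchanged by $A\leftrightarrow B$ and by $C\leftrightarrow D$. In this notation, the first non-Shannon inequality [2] reads as follows.

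**Theorem 1 (Zhang–Yeung).** $\delta\le x+y+z$.

Further examples were found by Makarychev, Makarychev, Romashchenko, and Vereshchagin [3], Dougherty, Freiling, and Zeger [4], Matúš [5], and Xu, Wang, and Sun [6]. Our subject is the outcome of the computer search in [7]. Theorem 6 of that paper lists sixteen inequalities, and its Theorem 7 lists eighteen more. We number them 1–34 in their original order. Their proofs in [7] consist of 86 machine-generated identities in up to seven variables, each to be checked by expansion into entropies.

Some entries have other proofs. Matúš's sequences [5] contain Nos. 2, 3, and 6, and Csirmaz's book inequalities [8] imply Nos. 1, 3, 5, 7, and 9. For the other nine entries of the first list, we know of no proof besides that of [7]. Related recent work treats five-variable families [9], the stability of Ingleton's inequality [10], [11], and a group-theoretic proof of Theorem 1 [12].

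Section II introduces copies and the identity on which the proofs rest. Sections III and IV give short proofs of tools that are essentially known. Section V contains the two lemmas that we believe to be new. The two lists are proved in Sections VI and VII, and Section VIII treats the Vámos network. Apart from Shannon's inequality, no earlier result is assumed. Most of our choices of auxiliary variables were suggested by those in [7]. In particular, the arguments for Nos. 4, 26, and 27 came from reorganizing the identities given there.

We use the bracket
$$[a;\,b,c,d;\,e,f,g]\quad\text{to denote}\quad a\delta\le bx+cy+dz+ex'+fy'+gz',$$
and omit the last three entries when they are zero. Valid brackets can be added, and any entry after the first can be increased. A prime on a bracket denotes the interchange $C\leftrightarrow D$, which swaps its two triples. We write $\mathrm{ZY}=[1;1,1,1]$.

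## II. Copy Lemmas

The first lemma goes back to [2].

**Lemma 2 (Copy Lemma).** *Distributions of $(T,Y)$ and $(Y,Z)$ that agree on $Y$ have a common extension with $I(T;Z|Y)=0$.*

*Proof.* Take $P(t,y,z)=P(t|y)P(y,z)$. ∎

To *redraw $T$ over $Y$* is to apply the lemma with $Z$ consisting of all the other variables. A *copy of $X$ over $Y$* is a new variable $T$ such that $(T,Y)$ is distributed as $(X,Y)$, and $T$ is independent of all earlier variables given $Y$.

**Lemma 3.** *If $I(U;V|XY)=0$, then*
$$\begin{gathered}
I(X;U|YV)\le I(X;U|Y),\qquad I(X;UV|Y)\le I(X;U|Y)+I(X;V|Y),\\
I(X;V|U)+I(X;Y|UV)=I(X;YV|U)\le I(X;Y|U)+I(X;V|Y).
\end{gathered}$$

*Proof.* We have $I(X;U|YV)\le I(XV;U|Y)=I(X;U|Y)$, and likewise with $U$ and $V$ interchanged. The rest is the chain rule. ∎

Given an auxiliary variable $T$, let $\Omega$ list the other variables in the argument at hand. The *residual* of a sublist $X$ is
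$$r(X)=I(T;\Omega|X)=I(T;\Omega)-I(T;X).$$
It is nonnegative, and it decreases as $X$ grows, because $r(X)-r(XY)=I(T;Y|X)$. If $T$ is a copy of $X$ over $Y$, then every sublist $W$ of $Y$ satisfies
$$r(W)=I(X;Y|W),\qquad r(\emptyset)-r(W)=I(X;W). \tag{2}$$

The basic identity is
$$r(Z)+r(XYZ)+I(X;Y|ZT)=r(XZ)+r(YZ)+I(X;Y|Z). \tag{3}$$
It holds because $I(X;Y|Z)-I(X;Y|ZT)=I(T;XZ)+I(T;YZ)-I(T;XYZ)-I(T;Z)$. Dropping nonnegative terms gives
$$r(Z)\le r(XZ)+r(YZ)+I(X;Y|Z)\le r(X)+r(Y)+I(X;Y|Z). \tag{4}$$
Two applications of (4) give
$$r(Z)\le r(ACZ)+r(BZ)+r(DZ)+I(A;B|CZ)+I(C;D|Z). \tag{5}$$
These steps imitate the derivation of Ingleton's inequality from a common information $W$ [13], with $r(X)$ in the role of $H(W|X)$.

## III. The Zhang–Yeung Inequality

A subscript will indicate extra conditioning. For example, $x_T=I(A;B|CT)$ and $p_T=I(C;D|T)$. By (1),
$$\delta_T=I(A;B|T)-x_T-x'_T-p_T=I(B;C|T)-z_T-x'_T-p_T. \tag{6}$$
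Every information inequality remains true after conditioning on $T$, by averaging over the values of $T$. The next lemma is a form of the five-variable inequalities of [3] and [5].

**Lemma 4.**

(a) *If $I(T;CD|AB)=0$, then* $\ \delta\le\delta_T+I(T;A|B)+I(T;B|A)-I(T;C|A)-I(T;D|A)$.

(b) *If $I(T;AD|BC)=0$, then* $\ \delta\le\delta_T+I(T;B|C)+I(T;C|B)-I(T;A|B)$.

*Proof.* Take $\Omega=ABCD$. In terms of entropies, $\delta$ is the sum of $H$ over $A,B,CD,ABC,ABD$ minus the sum of $H$ over $AB,AC,BC,AD,BD$. Since $H(X)-H(X|T)=r(\emptyset)-r(X)$, we get
$$\begin{aligned}
\delta-\delta_T&\le r(AB)+r(AC)+r(BC)+[r(AD)-r(A)]+[r(BD)-r(B)]\\
&\le r(AB)+r(AC)+r(BC)-I(T;D|A).
\end{aligned}$$
In case (a), $r(AB)=0$, $r(AC)=I(T;B|A)-I(T;C|A)$, and $r(BC)\le r(B)=I(T;A|B)$. In case (b), $r(BC)=0$, $r(AB)=I(T;C|B)-I(T;A|B)$, and $r(AC)\le r(C)=I(T;B|C)$. ∎

For the rest of the paper, **$R$ is a copy of $C$ over $AB$**, and **$S$ is a copy of $A$ over $BC$**. Lemmas 3 and 4(a) give
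$$\delta\le\delta_R+y+z,\qquad y_R\le y,\quad z_R\le z,\quad y'_R\le y',\quad z'_R\le z'. \tag{7}$$
Since $I(A;B|R)=x$, Lemma 4(a) and (6) also give
$$\delta+x_R+x'_R+p_R+I(R;C|A)+I(R;D|A)\le x+y+z. \tag{8}$$
This proves Theorem 1. Most of the later proofs put the extra terms on the left of (8) to use.

The corresponding facts for $S$ are
$$\delta\le\delta_S+x+y,\qquad x_S\le x,\quad y_S\le y,\quad y'_S\le y+y',\quad z'_S\le y+z', \tag{9}$$
$$\delta+z_S+x'_S\le x+y+z. \tag{10}$$
All but the bounds on $y'_S$ and $z'_S$ follow in the same way from Lemma 3, Lemma 4(b), and (6). For those two, note that $I(S;D|AB)\le I(S;ACD|B)=y$. Hence $y'_S\le I(AS;D|B)\le y'+y$ and $z'_S\le I(BS;D|A)\le z'+y$.

## IV. Extension Rules and Infinite Families of Inequalities

The following rules are special cases of Rules 12 and 11 of [7], which are listed there without detailed proofs.

**Lemma 5.** *For nonnegative coefficients:*

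**Rule 1.** $[a;1,c,d;1,f,g]$ *implies* $[a+1;\ 1,\ a+c+1,\ a+d+1;\ 0,f,g]$.

**Rule 2.** $[a;b,c,1;1,f,g]$ *implies* $[a+1;\ a+b+1,\ a+c+f+g+1,\ 1;\ 0,f,g]$.

*Proof.* Apply the first premise conditionally on $R$. By (7),
$$a\delta\le x_R+x'_R+(a+c)y+(a+d)z+fy'+gz'.$$
Now add (8). For Rule 2, condition on $S$, use (9), and add (10). ∎

The next lemma is essentially due to Matúš [5].

**Lemma 6.** *If $I(U;CD|AB)=0$ and $n\ge0$ is an integer, then*
$$n\delta\le I(U;D|A)+n\big[I(A;B|U)+I(A;U|B)\big]+\tbinom{n+1}2(x'+y').$$

*Proof.* Let $\{Y,Y'\}=\{B,D\}$. For any variable $Z$, put $\sigma_Y=I(A;Y|Z)+I(A;Z|Y)$. If $I(Z;Y'|AY)=0$, then Lemma 3 gives $\sigma_{Y'}\le\sigma_Y+x'+y'$. It therefore suffices to show, for every $Z$ and both choices of $Y$, that
$$n\delta\le I(Z;Y|A)+n\sigma_Y+\tbinom n2(x'+y').$$

The case $n=0$ is trivial. For $n>0$, redraw $Z$ over $AY$, which does not change the right side. If $Y=B$, apply Lemma 4(a). If $Y=D$, apply Lemma 4(b) with $A\leftrightarrow B$ and $C\leftrightarrow D$. Since $\delta_Z\le I(A;Y|Z)$, in both cases we get
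$$\delta+I(Z;Y'|A)\le I(Z;Y|A)+\sigma_Y.$$
Add the induction hypothesis for $n-1$ and $Y'$, and use the bound on $\sigma_{Y'}$. ∎

Take $U=R$ in Lemma 6, once with $n=l$, and once with $n=k$ and $C\leftrightarrow D$. Adding both to (8) proves the family
$$F(k,l)=[\,k+l+1;\ s,s,1;\ t,t,0\,],\qquad s=k+l+1+\tbinom{k+1}2,\quad t=\tbinom{l+1}2.$$

## V. Inequalities Using Two Independent Variables

Call $(X,Y,Z)$ *admissible* if it is an ordering of $A,B,C$, an ordering of $A,B,D$, or the triple $(C,A,D)$.

**Lemma 7.**

(a) *For every $T$,*
$$\delta+I(T;A)+I(T;B)+I(T;C)\le m+2I(T;ABC).$$

(b) *If $(X,Y,Z)$ is admissible and $(T,Y,Z)$ is distributed as $(X,Y,Z)$, then*
$$\delta\le I(T;YZ|X)+I(T;X|YZ).$$

*Proof.* (a) Redraw $T$ over $ABC$, so that $r(\emptyset)=I(T;ABC)$. By (4), $r(\emptyset)\le r(C)+r(D)+p$ and $r(D)\le r(A)+r(B)+x'$. Hence
$$\delta+r(\emptyset)\le m+r(A)+r(B)+r(C), \tag{11}$$
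which is the claim.

(b) Redraw $T$ over $XYZ$. The claim becomes $\delta\le r(X)+r(YZ)$.

Suppose first that $(X,Y,Z)$ is an ordering of $A,B,C$. We have $r(\emptyset)-r(Y)=I(X;Y)$ and $r(Z)-r(YZ)=I(X;Y|Z)$, and these two quantities differ by $m$. So the claim is (11). Orderings of $A,B,D$ follow by $C\leftrightarrow D$.

For $(C,A,D)$, inequality (4) gives $r(D)\le r(AD)+r(B)+x'$ and $r(B)\le r(A)+r(C)+y$. Add these and use $r(D)-r(A)=I(C;A)-I(C;D)=\delta+x'+y$. ∎

Each part involves $T$ only through its joint distribution with three variables. By Lemma 2, these three may be replaced by any triple having the same distribution, with $\delta$ and $m$ unchanged.

**Lemma 8.** *Suppose that $I(U;V|XY)=0$, and that each of $(X,Y,U)$ and $(X,Y,V)$ is distributed as an admissible triple. Then*
$$2\delta\le I(X;U|Y)+I(X;V|Y)+2I(Y;U|X)+2M,$$
*where $M$ may be taken to be either*
$$M_1=I(X;Y|U)+I(X;V|Y)\qquad\text{or}\qquad M_2=I(X;Y|UV)+I(Y;V|X).$$

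*Proof.* Let $T$ be a copy of $X$ over $YUV$. Lemma 7(b), applied to both triples, gives
$$2\delta\le 2r(X)+r(YU)+r(YV)-2r(XYU)-2r(XYV).$$
By (2) and Lemma 3, $r(YU)\le I(X;V|Y)$ and $r(YV)\le I(X;U|Y)$. By (3) and the independence of $U$ and $V$ given $XY$,
$$r(X)+r(XYU)\le r(XY)+r(XU)+I(Y;U|X),\qquad r(XY)\le r(XYU)+r(XYV).$$
Thus $r(X)\le r(XYV)+r(XU)+I(Y;U|X)$. This proves the inequality with $M=r(XU)-r(XYU)$.

It remains to bound this difference. It is at most $r(U)=I(X;YV|U)\le M_1$. By (4), it is also at most $r(UV)+I(Y;V|XU)\le M_2$. Both final steps use (2) and Lemma 3. ∎

Let $Q$ be a copy of $B$ over $AC$. We need six instances of Lemma 8.

| $X,Y,U,V$ | $M$ | Result | |
|---|---|---|---|
| $B,A,R,C$ | $M_2$ | $\delta\le x_R+2y+z$ | (12) |
| $C,B,S,A$ | $M_2$ | $\delta\le z_S+2x+y$ | (13) |
| $B,C,S,A$ | $M_2$ | $\delta\le z_S+x+2y$ | (14) |
| $B,A,R,D$ | $M_2$ | $2\delta\le 2x'_R+2y+z+2y'+z'$ | (15) |
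| $A,B,R,D$ | $M_1$ | $2\delta\le 2x+y+2z+3y'$ | (16) |
| $C,A,Q,D$ | $M_1$ | $2\delta\le 2x+2y+z+3u$ | (17) |

## VI. The First List of Inequalities

Both lists consist of inequalities of the form
$$\begin{aligned}
aI(A;B)\le{}& bI(A;B|C)+cI(A;C|B)+dI(B;C|A)\\
&+eI(A;B|D)+fI(A;D|B)+gI(B;D|A)\\
&+hI(C;D)+iI(C;D|A).
\end{aligned} \tag{18}$$
In every entry $h=a$. So (18) is the bracket $[a;\,b-a,c,d;\,e-a,f,g]$ with $iu$ added to its right side.

**Theorem 9 ([7, Theorem 6]).** *Each row below makes (18) an information inequality.*

| No. | $(a,b,c,d,e,f,g,h,i)$ | Bracket form |
|---|---|---|
| 1 | (3,4,4,4,3,1,1,3,0) | [3; 1,4,4; 0,1,1] |
| 2 | (3,9,6,1,3,0,0,3,0) | [3; 6,6,1] |
| 3 | (3,4,6,6,3,0,0,3,0) | [3; 1,6,6] |
| 4 | (2,3,3,1,5,2,0,2,0) | [2; 1,3,1; 3,2,0] |
| 5 | (3,4,3,3,3,3,3,3,0) | [3; 1,3,3; 0,3,3] |
| 6 | (3,6,3,1,6,3,0,3,0) | [3; 3,3,1; 3,3,0] |
| 7 | (4,5,8,8,4,1,1,4,0) | [4; 1,8,8; 0,1,1] |
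| 8 | (2,4,2,1,2,0,0,2,3) | [2; 2,2,1] with $3u$ added |
| 9 | (4,5,5,5,4,4,4,4,0) | [4; 1,5,5; 0,4,4] |
| 10 | (2,3,3,2,2,0,0,2,0) | [2; 1,3,2] |
| 11 | (3,7,5,1,3,1,1,3,0) | [3; 4,5,1; 0,1,1] |
| 12 | (4,6,4,3,4,2,1,4,0) | [4; 2,4,3; 0,2,1] |
| 13 | (2,5,2,1,2,0,0,2,0) | [2; 3,2,1] |
| 14 | (2,4,3,1,2,0,0,2,0) | [2; 2,3,1] |
| 15 | (2,4,1,2,2,3,0,2,0) | [2; 2,1,2; 0,3,0] |
| 16 | (2,4,2,1,2,4,1,2,0) | [2; 2,2,1; 0,4,1] |

*Proof.* **Nos. 2 and 6.** These are $F(2,0)$ and $F(0,2)$.

**Nos. 1, 3, 5, 7, 9.** Rule 1 takes ZY to $[2;1,3,3]$. It takes this bracket to No. 3, and the primed version of this bracket to No. 5. It takes $\mathrm{ZY}+\mathrm{ZY}'$ to No. 1. Finally, it takes No. 1 to No. 7, and the primed version of No. 1 to No. 9.

**Nos. 8 and 15.** These are (17) and (16).

**Nos. 10, 13, 14.** These follow from the sums (8)+(12), (10)+(13), and (10)+(14).

**Nos. 12 and 16.** For No. 12, add twice (8) to (15). For No. 16, insert into (15) the bound $x'_R\le x+y'$ from Lemma 3.

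**No. 11.** Apply $\mathrm{ZY}'$ conditionally on $S$. By (9),
$$\delta\le x'_S+x+3y+y'+z'. \tag{19}$$
Add (10) and (13).

**No. 4.** Put $\alpha=I(R;D|A)$, and let $T$ be a copy of $R$ over $AD$. By (2) and Lemma 3,
$$r(\emptyset)=m+y+\alpha,\qquad r(A)=\alpha,\qquad r(D)=I(A;R|D)\le x'+y.$$
Also $I(T;R|AB)\le I(TD;R|AB)=0$, so $r(ABR)=r(AB)$. Lemma 7(a) for the triple $(A,B,R)$, then (5), and then (4) give
$$\begin{aligned}
\delta+r(\emptyset)+2r(AB)&\le m+r(A)+r(B)+r(R),\\
r(R)&\le r(A)+r(B)+r(D)+x_R+p_R,\\
2r(B)&\le 2r(AB)+2r(D)+2y'.
\end{aligned}$$
Their sum yields $\delta\le\alpha+x_R+p_R+2y+3x'+2y'$. Add (8). ∎

## VII. The Second List of Inequalities

Thirteen entries of the second list follow from what has already been proved. The other five use several copies of $C$.

Let $R_1=R,R_2,\dots$ be successive copies of $C$ over $AB$, and let $U_k=R_1\cdots R_k$. Put
$$\xi_k=I(A;B|U_k),\qquad \alpha_k=I(U_k;D|A),\qquad s_k=x_{U_k}+x'_{U_k}+p_{U_k}+I(U_k;C|A).$$
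Then $\xi_1=x$ and $\xi_{k+1}=x_{U_k}\le s_k$. Lemma 3 gives $I(A;U_k|B)\le ky$ and $I(B;U_k|A)\le kz$. Hence Lemma 4(a) with (6), and Lemma 6, give
$$\delta+s_k+\alpha_k\le\xi_k+ky+kz, \tag{20}$$
$$n\delta\le\alpha_k+n(\xi_k+ky)+\tbinom{n+1}2(x'+y'). \tag{21}$$

**Lemma 10.** *Let $1\le k\le l$ and $U=U_l$, and let $T$ be a copy of $A$ over $BDU$. Then*

(a) $\ \delta+\xi_{k+1}\le\xi_k+\alpha_k+2ly+x'+I(T;C|AU_k)$;

(b) $\ I(T;C|AU)\le z+y'$;

(c) $\ I(TU;C|A)\le s_l+y'$.

*Proof.* By (2) and Lemma 3,
$$r(D)\le x'+ly,\qquad r(BU)\le y',\qquad r(DU)=x'_U. \tag{22}$$

(a) Write $Z=U_k$. By (3) and (4),
$$\begin{aligned}
r(\emptyset)&\le r(C)+r(D)+p,\\
r(C)+r(ACZ)&\le r(A)+r(Z)+I(A;Z|C),\\
r(A)&\le r(AZ)+r(D)+\alpha_k.
\end{aligned}$$
Since $r(\emptyset)-r(Z)=I(A;Z)$, their sum is
$$I(A;Z)-I(A;Z|C)\le p+2r(D)+\alpha_k+I(T;C|AZ).$$
The left side equals $I(A;C)-I(A;C|Z)$. Here $I(A;C)=\delta+x'+p+y$, and Lemma 3 gives $I(A;C|Z)\le\xi_k-\xi_{k+1}+y$. Now use (22).

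(b) We have $I(T;C|AU)\le I(B;C|AU)+I(T;C|ABU)\le z+r(BU)$.

(c) We have $I(TU;C|A)\le I(U;C|A)+r(U)-r(ACU)$. Apply (5) and (22). ∎

**Theorem 11 ([7, Theorem 7]).** *Each tuple below makes (18) an information inequality. More precisely, the bracket beside it is valid, and is at least as strong.*

| No. | $(a,b,c,d,e,f,g,h,i)$ | Bracket proved |
|---|---|---|
| 17 | (3,4,9,3,6,3,0,3,0) | [3; 1,7,3; 3,3,0] |
| 18 | (3,7,4,1,4,1,0,3,0) | [3; 4,4,1; 1,1,0] |
| 19 | (3,4,6,4,4,1,0,3,0) | [3; 1,6,4; 1,1,0] |
| 20 | (4,5,17,6,6,7,0,4,0) | [4; 1,25/2,35/6; 2,2,0] |
| 21 | (4,5,17,13,6,2,0,4,0) | [4; 1,10,10] |
| 22 | (3,4,7,5,3,1,0,3,0) | [3; 1,6,5] |
| 23 | (6,8,9,9,6,10,1,6,0) | [6; 2,9,9; 0,1,1] |
| 24 | (6,13,20,2,9,3,0,6,0) | [6; 7,8,2; 3,3,0] |
| 25 | (4,10,15,1,4,2,2,4,0) | [4; 6,9,1; 0,1,1] |
| 26 | (4,6,11,3,6,2,0,4,0) | [4; 2,9,3; 2,2,0] |
| 27 | (3,6,6,1,5,4,0,3,0) | [3; 3,6,1; 2,4,0] |
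| 28 | (3,6,8,1,3,2,2,3,0) | [3; 3,6,1; 0,1,1] |
| 29 | (4,5,6,6,4,2,2,4,0) | [4; 1,6,6; 0,2,2] |
| 30 | (3,8,6,1,3,1,0,3,0) | [3; 5,6,1] |
| 31 | (4,14,10,1,6,2,0,4,0) | [4; 10,10,1] |
| 32 | (3,4,4,3,3,4,2,3,0) | [3; 1,4,3; 0,1,1] |
| 33 | (4,13,9,1,7,3,0,4,0) | [4; 5,5,1; 3,3,0] |
| 34 | (6,8,16,7,6,3,3,6,0) | [6; 2,8,6; 0,2,2] |

*Proof.* Each number now refers to its bracket.

**Nos. 18, 31, 33, 24.** The first three are $F(1,1)$, $F(3,0)$, and $F(1,2)$. No. 24 is the sum of Nos. 14 and 33.

**Nos. 21, 22, 29.** Rule 1 takes No. 3 to No. 21, and No. 10 to No. 22. It takes $\mathrm{ZY}'$ to $[2;1,2,2;0,1,1]$. Adding $\mathrm{ZY}'$ to this and applying Rule 1 again gives No. 29.

**Nos. 30, 25, 28.** Rule 2 takes No. 14 to No. 30, and the sum of No. 14 and $\mathrm{ZY}'$ to No. 25. No. 28 is (10)+(14)+(19).

**Nos. 32, 34, 23.** Applying $\mathrm{ZY}'$ conditionally on $R$ and using (7) gives $\delta\le x'_R+y+z+y'+z'$. Adding (8) and (12) gives No. 32, and No. 34 is twice No. 32. Interchanging $A$ and $B$ in No. 22 gives $[3;1,5,6]$, and adding No. 32 to this gives No. 23.

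**Nos. 17, 19, 20.** We have the three inequalities
$$\begin{aligned}
P_k:&\quad\delta+\xi_{k+1}\le\xi_k+ky+kz,\\
G_k:&\quad\delta+\xi_{k+1}\le\xi_k+\tfrac{3k}2y+\tfrac{k+1}2z+\tfrac12(x'+y'),\\
E_{k,n}:&\quad\delta\le\xi_k+ky+\tfrac k{n+1}z+\tfrac n2(x'+y').
\end{aligned}$$
The first follows from (20). For the second, combine Lemma 10(a) and (b) with $l=k$, and average the result with (20). For the third, add (20) to (21) and divide by $n+1$. The $\xi_k$ telescope in the sums
$$P_1+G_2+E_{3,5},\qquad P_1+P_2+E_{3,2},\qquad P_1+G_2+G_3+E_{4,2},$$
which are Nos. 17, 19, and 20 respectively.

**No. 26.** Lemma 10(a) and (c), with $k=1$ and $l=2$, give
$$\delta+\xi_2\le x+\alpha_1+s_2+4y+x'+y'.$$
Add (20) for $k=1$, (20) for $k=2$, and (21) for $k=2$, $n=1$. Then use $\xi_2\le s_1$.

**No. 27.** Take $T$ as in Lemma 10 with $l=1$, and put $t=I(T;A|BC)$. By (2) and (4),
$$\delta+x+p+y'=I(A;D)=r(\emptyset)-r(D)\le r(C)+p.$$
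By (3), $r(C)+x_T=r(AC)+x+t$. By (4), $r(AC)\le r(A)\le r(D)+r(R)+\alpha_1$. Here $r(D)\le x'+y$, and $r(R)=I(A;BD|R)\le x+y'$. Therefore
$$\delta+x_T\le\alpha_1+t+x+y+x'. \tag{23}$$

Next take a copy of $A$ over $BCRT$, and let $r^*$ be its residual. Three applications of (4) give
$$\begin{aligned}
r^*(\emptyset)&\le r^*(C)+r^*(D)+p,\\
r^*(D)&\le r^*(B)+r^*(AT)+I(AT;B|D),\\
r^*(AT)&\le r^*(CT)+r^*(R)+I(C;R|AT).
\end{aligned}$$
By (22), $I(A;T|BCR)\le r(BR)\le y'$. So $I(A;RT|BC)$ and $I(A;CT|BR)$ are both at most $y+y'$. By (2),
$$r^*(C),\ r^*(R)\le x+y+y',\qquad r^*(CT)\le x_T-t+y+y',\qquad r^*(\emptyset)-r^*(B)=I(A;B).$$
Also $I(AT;B|D)\le x'+r(D)\le 2x'+y$, and Lemma 10(c) gives $I(C;R|AT)\le s_1+y'$. Adding the three inequalities for $r^*$ therefore gives
$$\delta\le s_1+x_T-t+x+4y+x'+4y'.$$
Add (23) and the case $k=1$ of (20). ∎

All these inequalities are non-Shannon. To see this, assign the value 2 to each single variable, 3 to each pair other than $CD$, and 4 to $CD$ and to all larger sets. This assignment satisfies Shannon's inequalities. It has $\delta=1$, while $x,y,z,x',y',z',u$ all vanish.

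## VIII. Application to Network Coding

We now condense the application made in [7]. A $(k,n)$ solution of the Vámos network has independent messages $W_1,\dots,W_4$, each of entropy $k$, and edge variables $e_1,\dots,e_4$, each of entropy at most $n$. Writing $\to$ for "determines", the network imposes
$$\begin{gathered}
W_1W_2e_1\to e_2,\qquad W_2W_3e_2\to e_3,\qquad W_3W_4e_3\to e_4,\\
W_4e_2e_4\to W_2,\qquad W_1e_1e_3\to W_3,\qquad W_1W_4e_1e_4\to W_2W_3,\\
W_2W_3W_4e_4\to W_1,\qquad W_1W_2W_3e_3\to W_4.
\end{gathered}$$

**Theorem 12 ([7, Theorem 13]).** *Every such solution has $k/n\le19/21$.*

*Proof.* Set $A=W_3e_3$, $B=W_2e_2$, $C=W_4e_4$, and $D=W_1e_1$. No. 10 with $A\leftrightarrow B$ is $2\delta\le x+2y+3z$, which expands to
$$\begin{aligned}
2H(CD)+8H(ABC)+2H(ABD)\le{}&7H(A|B)+6H(C|A)+5H(B|C)\\
&+H(A)+3H(B)+4H(C)+2H(AD)+2H(BD).
\end{aligned}$$
Each of $CD$, $ABC$, $ABD$ determines all four messages, so the left side is at least $48k$. On the right we have
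$$\begin{gathered}
H(A|B),\,H(C|A)\le k,\qquad H(B|C)\le n,\qquad H(A),\,H(B),\,H(C)\le k+n,\\
H(AD)\le k+2n,\qquad H(BD)\le2k+n.
\end{gathered}$$
Hence $48k\le27k+19n$. ∎

## IX. Conclusion

The two lists of [7] follow from identity (3) and a small number of lemmas. Lemma 8 underlies Nos. 8 and 10–16. The symmetry of $m$ in Lemma 7 explains why $2\delta$ is bounded by every combination of $x,y,z$ with coefficients $1,2,3$ in some order.

We have not tried to limit the number of auxiliary variables, and this sometimes improves the coefficients. For example, No. 26 survives in the final table of [7], and its coefficient 11 has been lowered here to 9. That table, in [7, Section VIII], contains many further inequalities for which only the copy steps are recorded. We do not claim to prove all of them, and it would be interesting to know how many follow from the lemmas above.
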